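\documentclass[11pt]{article}
\usepackage[totalwidth=14.5cm,totalheight=21.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\fas}{{\rm fas}}
\newcommand{\fasd}{{\rm fasd}}
\newcommand{\M}{\mathcal{M}}

\title{Partitioning oriented graphs of maximum degree five into three feedback arc sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutin, Lei, Yeo and Zhou (2024) proved that an oriented multigraph with $m$ arcs and maximum degree at most 5 has a feedback arc set with at most $m/3$ arcs. We prove that its arcs can in fact be partitioned into three feedback arc sets. If there are no parallel arcs, one of the three can be chosen to have minimum size. It follows that every arc-weighted oriented graph of maximum degree at most 5 has a feedback arc set carrying at most a third of the total weight. The partition and the weighted bound were known for maximum degree at most 4, and both fail for maximum degree 6. We also show that an oriented multigraph with $n$ vertices and maximum degree at most 5 has a feedback arc set with at most $11n/14$ arcs, which improves the earlier bound $24n/29$.
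\end{abstract}

\section{Introduction}\label{sec:intro}

A directed multigraph with no loops and no pair of opposite arcs is an {\em oriented multigraph}. It is an {\em oriented graph} if it has no parallel arcs either. We write $n$ and $m$ for the numbers of vertices and arcs. The {\em degree} $d(v)$ is the sum of the out-degree $d^+(v)$ and the in-degree $d^-(v)$, and $\Delta$ is the maximum degree. A {\em feedback arc set} (FAS) of $D$ is a set of arcs meeting every directed cycle, and $\fas(D)$ is the least size of an FAS. When the arcs have nonnegative weights with sum $w(D)$, the least weight of an FAS is denoted by $\fas_w(D)$.

Berger and Shor \cite{BS} showed that $\fas(D)\le 11m/30$ for oriented graphs with $\Delta\le5$. The bound $m/3$, which a directed triangle attains, was established for $\Delta\le4$ by Hanauer, Brandenburg and Auer \cite{HBA,Han}. Gutin, Lei, Yeo and Zhou extended it to $\Delta\le 5$ and so settled a conjecture of Hanauer.

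\begin{theorem}[\cite{GLYZ}]\label{thm:old}
Every oriented multigraph $D$ with $\Delta\le5$ satisfies $\fas(D)\le m/3$.
\end{theorem}

The proof of Theorem \ref{thm:old} counts the arcs removed by local reductions, and so it does not handle weights. To obtain weighted bounds, Gutin, Nielsen, Yeo and Zhou \cite{GNYZ} studied $\fasd(D)$, the largest number of FASs into which $A(D)$ can be partitioned. This is the parameter in Woodall's conjecture for planar digraphs. Let $\fasd(k,g)$ be its minimum over the oriented graphs with $\Delta\le k$ and no directed cycle shorter than $g$. They proved that $\fasd(4,3)=3$ and noted that $\fasd(k,3)=2$ for $k\ge6$, leaving $\fasd(5,3)$ open. For weighted oriented graphs with $\Delta\le5$, the best bound we know of comes from Zhou's inequality $\fas_w(D)\le(\frac12-\frac{\sqrt2}{6\sqrt\Delta})w(D)$ \cite{Zhou}, which gives a coefficient of about $0.3946$.

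Our main result settles the remaining degree.

\begin{theorem}\label{thm:main}
If $D$ is an oriented graph with $\Delta\le5$, then $A(D)$ can be partitioned into three feedback arc sets, one of which has size $\fas(D)$.
\end{theorem}

Parts of the partition may be empty when $D$ is acyclic. Parallel arcs can be put into the same part, and the lightest part has at most a third of the weight. This gives the following strengthening of Theorem \ref{thm:old}, with no restriction on multiplicities or weights.

\begin{corollary}\label{cor:main}
Let $D$ be an oriented multigraph in which every vertex has at most five neighbours. Then $A(D)$ can be partitioned into three feedback arc sets, and $\fas_w(D)\le w(D)/3$ for all nonnegative arc weights.
\end{corollary}

Neither ``three'' nor ``five'' can be increased; see Section \ref{sec:sharp}. Theorem \ref{thm:main} also says that every oriented graph with $\Delta\le5$ is contained in the majority tournament of three voters. Recognizing the digraphs with this property is NP-complete in general \cite{BF}.

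We now outline the proof of Theorem \ref{thm:main}, which uses neither Theorem \ref{thm:old} nor the case $\Delta\le4$. A minimum FAS $F$ has at most two arcs at each vertex. We look for two orderings of the vertices such that the arcs of $F$ are forward in both and every other arc is forward in at least one. Their sets of backward arcs are then FASs disjoint from each other and from $F$. It is enough to find such orderings for each component of $F$. There are two obstacles: a directed path in $F$ that one more arc closes into a cycle, and a component of $F$ whose underlying graph is a cycle. We remove both by exchanges that preserve $|F|$.

Two ingredients come from earlier work. Building three orderings from a two-dimensional partial order and an acyclic set of arcs is the idea behind the description of three-voter majority relations by Bachmeier et al.\ \cite{Bach}. Replacing the arcs of a minimum FAS at a vertex by all its entering or all its leaving arcs was used by Ai et al.\ \cite{Ai} and by Chang et al.\ \cite{Chang} to control the graph formed by $F$.

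The same exchanges also improve the bound $\fas(D)\le 24n/29$ of \cite{GLYZ}.

\begin{theorem}\label{thm:n}
If $D$ is an oriented multigraph with $\Delta\le5$, then $\fas(D)\le 11n/14$.
\end{theorem}

\subsection{Coefficients in Upper Bounds}

By Corollary \ref{cor:main}, $\fasd(k,3)=3$ for $2\le k\le5$, and for these $k$ the best coefficient of $w(D)$ is $1/3$. Since $\fasd(5,4)\le3$ by \cite{GNYZ}, we also get $\fasd(5,4)=3$.

Following \cite{GLYZ}, let $c''_{\le5}$ be the least $c$ such that $\fas(D)\le cn$ for all oriented multigraphs with $\Delta\le5$. That paper asks for its value and shows that it is at least $5/7$. Theorem \ref{thm:n} narrows the range to $\frac57\le c''_{\le5}\le\frac{11}{14}$, but we have not determined the value.

\begin{problem}
Is $c''_{\le5}=5/7$?
\end{problem}

\subsection{Additional Notation and Terminology}

Paths and cycles are directed unless we say otherwise. Given an ordering of the vertices, an arc $uv$ is {\em forward} if $u$ precedes $v$, and {\em backward} otherwise. The backward arcs of any ordering form an FAS.

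For an oriented multigraph $D$ with $\Delta\le5$, we fix a partition $(X,Y)$ of $V(D)$ such that $d^-(v)\le2$ for $v\in X$ and $d^+(v)\le2$ for $v\in Y$. By {\em duality} we mean reversing all arcs and exchanging $X$ and $Y$.

Let $F$ be a minimum FAS, and let $d_F(v)$ be the number of arcs of $F$ incident with $v$. An arc outside $F$ is {\em free}, and a vertex with $d_F(v)=2$ is {\em full}. A full vertex is a {\em source} if both of its arcs in $F$ leave it, a {\em sink} if both enter it, and {\em mixed} otherwise. A {\em chord} is a free arc joining two full vertices.

\medskip
Theorems \ref{thm:main} and \ref{thm:n} are proved in Sections \ref{sec:main} and \ref{sec:n}, respectively. Section \ref{sec:sharp} discusses sharpness.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The first lemma allows parallel arcs, because it is used again in Section \ref{sec:n}.

\begin{lemma}\label{lem:basic}
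Let $F$ be a minimum FAS of an oriented multigraph $D$ with $\Delta\le5$.
\begin{description}
\item[(A):] In any ordering in which all free arcs are forward, all arcs of $F$ are backward. Hence $F$ contains no cycle, and two parallel arcs are both in $F$ or both free. Also, each arc of $F$ lies on a cycle whose other arcs are free.
\item[(B):] $d_F(v)\le\min\{d^+(v),d^-(v)\}\le2$ for every vertex $v$.
\item[(C):] If $v$ is full and $d^-(v)=2$, then replacing the arcs of $F$ at $v$ by the two arcs entering $v$ gives a minimum FAS. The dual statement holds if $d^+(v)=2$.
\item[(D):] The tail of a chord has in-degree $2$ and out-degree $3$, and its head has in-degree $3$ and out-degree $2$. In particular, every chord goes from $X$ to $Y$.
\item[(E):] If $S$ is a set of full vertices and no arc of $F$ goes from $S\cap X$ to $S\cap Y$, then $F\cap A(D-S)$ is a minimum FAS of $D-S$.
\item[(F):] Every full vertex is incident with at most one chord.
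\end{description}
\end{lemma}

\begin{proof}
Part (A) holds because no proper subset of $F$ is an FAS. Replacing the arcs of $F$ at $v$ by all arcs entering $v$, or by all arcs leaving $v$, always gives an FAS. This proves (B) and (C).

For (D), let $uv$ be a chord and suppose that $d^-(v)=2$. The replacement in (C) adds $uv$ and removes only arcs leaving $v$, none of which is incident with $u$. The new minimum FAS has at least three arcs at $u$, contrary to (B). So $d^-(v)=3$ and $d^+(v)=2$. The statement about $u$ is dual.

For (E), put $S_X=S\cap X$ and $S_Y=S\cap Y$. Let $r$ be the number of arcs that lie inside $S_X$, lie inside $S_Y$, or go from $S_Y$ to $S_X$. By (D) and the hypothesis, these are exactly the arcs of $F$ with both ends in $S$. Thus $F$ has $2|S|-r$ arcs incident with $S$, and $S_X$ and $S_Y$ both induce acyclic subdigraphs. Let $B$ consist of the arcs from $V(D)\setminus S_X$ to $S_X$ and the arcs from $S_Y$ to $V(D)\setminus S_Y$. Then $|B|=2|S|-r$, and no cycle of $D-B$ meets $S$. Therefore $|F|\le\fas(D-S)+2|S|-r$, which proves (E).

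For (F), suppose that $v$ is incident with two chords, and assume by duality that $v\in X$. Both chords leave $v$, and their heads form a set $S\subseteq Y$. By (A), no arc of $F$ joins $v$ to $S$. So by (E), a minimum FAS of $D-S$ has two arcs at $v$. But $v$ has out-degree $1$ in $D-S$, contrary to (B).
\end{proof}

To {\em switch} a full vertex $v$ is to apply (C), using the entering arcs if $v\in X$ and the leaving arcs if $v\in Y$.

For the rest of this section, $D$ is an oriented graph with $\Delta\le5$. A {\em conflict path} of $F$ is a path from $u$ to $v$, with all its arcs in $F$, such that $vu\in A(D)$. Such a path has at least two arcs, and its inner vertices are mixed. Let $\M$ be the family of those minimum FASs that have the fewest mixed vertices.

\begin{lemma}\label{lem:conflict}
Some member of $\M$ has no conflict path.
\end{lemma}

\begin{proof}
Let $\gamma$ be the least number of conflict paths of a member of $\M$, and suppose that $\gamma>0$. Call a pair $(F,v)$ {\em active} if $F\in\M$, the vertex $v$ is mixed in $F$, and fewer than $\gamma$ conflict paths of $F$ do not have $v$ as an inner vertex. An active pair exists: take $F\in\M$ with exactly $\gamma$ conflict paths and an inner vertex of one of them. Conversely, if $(F,v)$ is active, then $v$ is an inner vertex of some conflict path of $F$.

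Let $(F,v)$ be active. Switching $v$ removes one arc and adds one arc. Let $F'$ be the result, and let $v'$ be the end of the new arc other than $v$. We call $(F',v')$ the {\em successor} of $(F,v)$.

\medskip
\noindent{\bf Claim A:} {\em The successor of an active pair is active.}

\smallskip
\noindent{\bf Proof of Claim A:} The vertex $v$ is not mixed in $F'$, and only $v'$ can have become mixed. Since $F\in\M$, it follows that $v'$ is mixed in $F'$ and that $F'\in\M$. A conflict path of $F'$ that uses the new arc has $v$ as an end, and so it has $v'$ as an inner vertex. Hence every conflict path of $F'$ without $v'$ as an inner vertex is a conflict path of $F$ without $v$ as an inner vertex. This proves the claim.

\medskip
There are finitely many active pairs, so taking successors leads to a periodic sequence of active pairs. No switch removes an arc from $Y$ to $X$. Consequently no switch in the periodic sequence adds such an arc. If $v$ and $v'$ lie in different classes of $(X,Y)$, then the added arc does go from $Y$ to $X$. So the vertices of all pairs in the periodic sequence lie in one class, and by duality we may assume that it is $X$.

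Each step of the sequence now removes the arc of $F$ leaving $v$ and adds $v'v$, which is the arc of $F'$ leaving $v'$. Therefore the set $F^*$ obtained from $F$ by deleting the arc leaving $v$ is the same for all pairs $(F,v)$ of the sequence. In each pair, no arc of $F^*$ leaves $v$ and exactly one enters it, and the other arc entering $v$ comes from $v'$. Thus $v$ determines $v'$, and the vertices of the pairs form a cycle $C=x_1x_2\dots x_kx_1$ with $k\ge3$. Taking indices modulo $k$, we have the following.
\begin{itemize}
\item Each pair $(F_i,x_i)$, where $F_i=F^*\cup\{x_ix_{i+1}\}$, is active.
\item No arc of $F^*$ has its tail on $C$.
\item The arcs entering $x_i$ are $x_{i-1}x_i$ and an arc $a_ix_i\in F^*$ with $a_i\notin V(C)$.
\end{itemize}
Choose a conflict path of $F_i$ having $x_i$ as an inner vertex, and let $z_i$ be its first vertex. The path ends with $a_ix_ix_{i+1}$, since no arc of $F_i$ leaves $x_{i+1}$. Hence $x_{i+1}z_i\in A(D)$, and the part of the path from $z_i$ to $a_i$ avoids $C$.

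Let $\tau$ be an ordering of $V(D)\setminus V(C)$ in which all arcs outside $F^*$ are forward. Every arc outside $F_k$ is forward in the ordering $x_1\dots x_k\tau$. So by Lemma \ref{lem:basic}(A), all arcs of $F^*$ are backward in it. In particular, $z_i$ equals or follows $a_i$ in $\tau$. Relabel $C$ cyclically so that no $a_i$ precedes $a_k$ in $\tau$, and write $x=x_k$. Then $z_{k-1}$ equals or follows $a_k$. As $a_kx$ and $xz_{k-1}$ are both arcs, $z_{k-1}\ne a_k$. So $z_{k-1}$ follows $a_k$.

Obtain an ordering $\sigma$ from $x_1\dots x_{k-1}\tau$ by inserting $x$ immediately after $a_k$. Both arcs entering $x$ are forward in $\sigma$, and so is $xz_{k-1}$. The vertex $x$ has at most one out-neighbour other than $x_1$ and $z_{k-1}$. Since $\sigma$ has at least $|F_k|=|F^*|+1$ backward arcs, such an out-neighbour $c$ exists and precedes $x$. The backward arcs of $\sigma$ therefore form the minimum FAS
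\[
\widehat F=(F^*\setminus\{a_kx\})\cup\{xx_1,xc\}.
\]
Compared with $F_k$, the vertex $x$ is no longer mixed, and only $c$ can have become mixed. So $\widehat F\in\M$.

As $(F_k,x)$ is active, fewer than $\gamma$ conflict paths have all their arcs in $F^*$. Hence some conflict path $P$ of $\widehat F$ uses $xx_1$ or $xc$. No arc of $\widehat F$ enters $x$ or leaves $x_1$, so $P$ starts with $xc$. It ends at an in-neighbour of $x$, that is, at $a_k$ or $x_{k-1}$. The only arc of $\widehat F$ entering $x_{k-1}$ is $a_{k-1}x_{k-1}$. So in either case $P$ leads from $c$ to $a_k$ or $a_{k-1}$. However, $c$ precedes $x$ and $c\ne a_k$, so $c$ precedes both $a_k$ and $a_{k-1}$ in $\sigma$. This is impossible, because all arcs of $P$ are backward in $\sigma$.
\end{proof}

The {\em components} of a minimum FAS $F$ are the vertex sets of the components of the undirected graph underlying $(V(D),F)$. By Lemma \ref{lem:basic}(B), each spans in this graph an undirected path, possibly a single vertex, or an undirected cycle. In the second case we call it a {\em polygon}. All vertices of a polygon are full, and by Lemma \ref{lem:basic}(A) at least one of them is a source.

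A set $K\subseteq V(D)$ is {\em good} for $F$ if it has two orderings such that every arc of $F$ inside $K$ is forward in both, and every free arc inside $K$ is forward in at least one. This depends only on $D[K]$ and on which of its arcs lie in $F$. A polygon $K$ is {\em repairable} if some chord goes from a sink in $K$ to a source in $K$.

\begin{lemma}\label{lem:good}
Let $F$ be a minimum FAS with no conflict path.
\begin{description}
\item[(A):] If the arcs of $F$ inside $K$ form an undirected path with vertex set $K$, then $K$ is good.
\item[(B):] If a polygon $K$ contains a source with no in-neighbour in $K$, then $K$ is good.
\item[(C):] If $F\in\M$, then every polygon is good or repairable.
\end{description}
\end{lemma}

\begin{proof}
(A) Let the undirected path be $p_1\dots p_\ell$. Split this sequence into maximal intervals in which each vertex sends an arc of $F$ to its predecessor; single vertices are allowed. Reverse every interval, and call the resulting ordering $\sigma$. All arcs of $F$ inside $K$ are forward in $\sigma$. An arc $p_ip_j$ with $i<j$ can be backward in $\sigma$ only if $p_i$ and $p_j$ lie in one interval, and then $p_j\dots p_i$ would be a conflict path. So all such arcs are forward. The same construction applied to $p_\ell\dots p_1$ gives an ordering in which the arcs of $F$ and all arcs $p_ip_j$ with $i>j$ are forward.

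(B) Let $s$ be such a source. Apply (A) to $K\setminus\{s\}$ and put $s$ first in both orderings.

(C) Let $K$ be a polygon that is not repairable. By (B), we may assume that every source in $K$ is the head of a chord with tail in $K$. Let $s\in K$ be a source and let $xs$ be such a chord. By Lemma \ref{lem:basic}(D), no chord enters $x$, so $x$ is not a source. It is not a sink, as $K$ is not repairable. Thus $x$ is mixed. Let $ax$ and $xb$ be its arcs in $F$, and let $c$ be its out-neighbour other than $b$ and $s$.

We show that $a$ is a source. Put $F'=(F\setminus\{ax\})\cup\{xc\}$. A cycle of $D-F'$ would have to use $ax$ and then $xs$. But $s\neq a$ is a source of out-degree $2$, so both arcs leaving $s$ are in $F'$. Hence $F'$ is a minimum FAS. Neither $x$ nor $a$ is mixed in $F'$, and only $c$ can have become mixed. Since $F\in\M$, the vertex $a$ is not mixed in $F$, and so it is a source.

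By Lemma \ref{lem:basic}(F), the only arc inside $K$ entering $s$ is $xs$, and the only one entering $x$ is $ax$. Also, exactly one arc $za$ inside $K$ enters $a$. It is a chord, and $z\neq s$ because $xs$ is the only chord at $s$. By (A), the set $K\setminus\{s\}$ is good. Let $\sigma_1,\sigma_2$ be orderings that show this, labelled so that $za$ is forward in $\sigma_2$. Let $\sigma_1^-$ be $\sigma_1$ with $a$ and $x$ deleted, and consider the orderings
\[
a\,x\,s\,\sigma_1^- \qquad\text{and}\qquad s\,\sigma_2
\]
of $K$. In the first, the only backward arc incident with $a$, $x$ or $s$ is $za$, and this arc is forward in the second. In the second, the only backward arc incident with $s$ is $xs$, and this arc is forward in the first. Both $za$ and $xs$ are free, so $K$ is good.
\end{proof}

\begin{lemma}\label{lem:all}
There is a minimum FAS all of whose components are good.
\end{lemma}

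\begin{proof}
By Lemmas \ref{lem:conflict} and \ref{lem:good}(C), there are minimum FASs that have no conflict path and whose polygons are all good or repairable. Among all of these, whether in $\M$ or not, choose $F$ with the fewest polygons that are not good. By Lemma \ref{lem:good}(A), it suffices to show that this number is zero.

Suppose that the polygon $K$ is not good. Let $bs$ be a chord from a sink $b\in K$ to a source $s\in K$. By Lemma \ref{lem:basic}(D), the vertex $b$ has exactly two in-neighbours $a,a'$, where $ab,a'b\in F$, and exactly three out-neighbours $s,c,c'$. By Lemma \ref{lem:basic}(F), neither $c$ nor $c'$ is full, so $c,c'\notin K$. Put
\[
F'=(F\setminus\{ab,a'b\})\cup\{bc,bc'\}.
\]
A cycle of $D-F'$ would have to pass through $b$ and then use $bs$. But both arcs leaving $s$ are in $F'$, since $s\notin\{a,a'\}$. So $F'$ is a minimum FAS.

The set $K\setminus\{b\}$ is a component of $F'$, and it contains both in-neighbours of $b$. A conflict path of $F'$ would use a new arc, so it would start at $b$ and end at $a$ or $a'$. These vertices lie in different components of $F'$, so $F'$ has no conflict path. If a polygon of $F'$ contains $b$, then $b$ is a source with no in-neighbour in that polygon, which is therefore good by Lemma \ref{lem:good}(B). Every other polygon of $F'$ is a polygon of $F$ different from $K$, with the same arcs. Thus $F'$ contradicts the choice of $F$.
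\end{proof}

We restate the main theorem and complete its proof.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\em If $D$ is an oriented graph with $\Delta\le5$, then $A(D)$ can be partitioned into three feedback arc sets, one of which has size $\fas(D)$.}

\begin{proof}
Take $F$ from Lemma \ref{lem:all}. Let $K_1,\dots,K_r$ be its components, and let $\sigma_i,\tau_i$ be orderings showing that $K_i$ is good. Put
\[
\sigma=\sigma_1\sigma_2\dots\sigma_r \qquad\text{and}\qquad \tau=\tau_r\tau_{r-1}\dots\tau_1 .
\]
Every arc of $F$ is forward in both $\sigma$ and $\tau$. A free arc inside a component is forward in at least one of them, and an arc between two components is forward in exactly one. So $F$, the backward arcs of $\sigma$ and the backward arcs of $\tau$ are three pairwise disjoint FASs. Adding all remaining arcs to the last of them gives the partition.
\end{proof}

\section{Proof of Theorem \ref{thm:n}}\label{sec:n}

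\noindent{\bf Theorem \ref{thm:n}.} {\em If $D$ is an oriented multigraph with $\Delta\le5$, then $\fas(D)\le11n/14$.}

\begin{proof}
As in \cite{GLYZ}, we may assume that every vertex has degree 5. Indeed, take two copies of $D$ and, for each vertex $v$, add $5-d(v)$ arcs from its first copy to its second. This doubles both $n$ and $\fas(D)$.

Choose a minimum FAS $F$ that maximizes the number of its arcs from $Y$ to $X$ minus the number of its arcs from $X$ to $Y$. Let $T$, $U$ and $W$ be the sets of vertices with $d_F$ equal to $2$, $1$ and $0$, respectively. No arc of $F$ goes from $T\cap X$ to $Y$, since switching its tail would increase the chosen quantity. So Lemma \ref{lem:basic}(E) gives
\begin{equation}\label{eq:her}
F\cap A(D-S)\text{ is a minimum FAS of }D-S\text{ for every }S\subseteq T.
\end{equation}
Let $H$ be the undirected multigraph on $U\cup W$ whose edges are the free arcs with both ends in $U\cup W$.

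\medskip
\noindent{\bf Claim A:} {\em Every component of $H$ with all its vertices in $U$ has at least two edges.}

\smallskip
\noindent{\bf Proof of Claim A:} Let $u\in U$, and let $v$ be the other end of the arc of $F$ at $u$. By (\ref{eq:her}) and Lemma \ref{lem:basic}(A), this arc lies on a cycle $Z_u$ of $D-(T\setminus\{v\})$ whose other arcs are free. The cycle has at least three vertices, so $Z_u-v$ is a path of $H$ that contains $u$ and has at least one edge. In particular, $u$ is not isolated in $H$.

Now suppose that a component of $H$ consists of two vertices $p,u\in U$ and a single free arc $pu$. Then $Z_u=puvp$, where $uv\in F$ and $vp$ is free. Also $v\in T$, as otherwise $v$ would belong to the component. In the same way $Z_p=puv'p$, where $v'\in T$, $v'p\in F$ and $uv'$ is free.

Let $D'=D-(T\setminus\{v,v'\})$. In $D'$, all neighbours of $p$ and $u$ lie in $\{p,u,v,v'\}$. Since $D$ has no opposite arcs, $pu$ is the only arc of $D'$ entering $u$ and the only one leaving $p$. Hence every cycle of $D'$ that uses $uv$ or $v'p$ also uses $pu$. Replacing $uv$ and $v'p$ by $pu$ in $F\cap A(D')$ gives a smaller FAS of $D'$, contrary to (\ref{eq:her}). This proves the claim.

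\medskip
Consider a component of $H$ with $i$ vertices in $U$, $j$ vertices in $W$ and $e$ edges. The number of free arcs between it and $T$ is $4i+5j-2e$. We check that this is at most $\frac83i+5j$, that is, that $e\ge\frac23i$. If $j\ge1$, then $e\ge i$. If $j=0$, then $e\ge\max\{2,i-1\}\ge\frac23i$ by Claim A.

Each vertex of $T$ is incident with three free arcs. By Lemma \ref{lem:basic}(F), at least two of them have their other end in $U\cup W$. Summing over the components of $H$ gives
\[
2|T|\le\tfrac83|U|+5|W|,\qquad\text{and hence}\qquad 3|T|\le4|U|+11|W|.
\]
Therefore $14\,\fas(D)=14|T|+7|U|\le11(|T|+|U|+|W|)=11n$.
\end{proof}

\section{Sharpness of Theorem \ref{thm:main}}\label{sec:sharp}

A directed triangle has no four disjoint FASs, and every FAS of it contains at least a third of the arcs. To see that the degree bound cannot be raised, we recall the oriented graph $D_8$ from \cite{GLYZ}. An eight-vertex obstruction to three voters had been found earlier by Shepardson and Tovey \cite{ST}.

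\begin{proposition}[\cite{GLYZ}]
There is an oriented graph with $\Delta=6$, $m=20$ and no FAS of fewer than $7$ arcs. In particular, it does not have three disjoint FASs.
\end{proposition}

\begin{proof}
On vertices $u_1,\dots,u_7$, with indices modulo 7, take all arcs $u_iu_{i+1}$ and $u_{i+2}u_i$. Add a vertex $u_8$ and the arcs $u_1u_5$, $u_2u_6$, $u_5u_8$, $u_6u_8$, $u_8u_1$ and $u_8u_2$. Consider the seven cycles $u_iu_{i+1}u_{i+2}u_i$ together with
\begin{gather*}
u_1u_5u_3u_1,\qquad u_2u_6u_4u_2,\qquad u_1u_5u_8u_1,\\
u_2u_6u_8u_2,\qquad u_1u_6u_8u_1,\qquad u_2u_7u_5u_8u_2 .
\end{gather*}
Each arc lies on exactly two of these 13 cycles, so at least seven arcs are needed to meet them all.
\end{proof}

This example has vertices whose in-degree and out-degree are both 3. We do not know whether such vertices are needed.

\begin{problem}
Let $D$ be an oriented graph with $\min\{d^+(v),d^-(v)\}\le2$ for every vertex $v$. Can $A(D)$ always be partitioned into three feedback arc sets?
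\end{problem}

\end{document}
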